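# A short proof of the universal $p$-adic Gross–Zagier formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Disegni's universal $p$-adic Gross–Zagier formula, in its corrected form. The formula holds over Hida families for $(\mathrm{GL}_2\times\mathrm{GU}(1))/\mathrm{GL}_1$ over a totally real field, and expresses the $p$-adic height of the universal Heegner class through the cyclotomic derivative of a $p$-adic $L$-function. Like the original proof, ours starts from the known formula in weight two. The interpolation of the remaining terms is reduced to linear algebra on one cohomology module, and the local computation at $p$ to one Tate integral. We also deduce the formula in all weights.

## 1. Introduction and statements of the main results

The theorem of Gross and Zagier has a $p$-adic counterpart, due to Perrin-Riou [PR87], which Nekovář [Nek95] extended to modular forms of higher weight. Howard [How07] and Fouquet [Fou13] then showed that Heegner classes move in Hida families. Working in the framework of Yuan–Zhang–Zhang [YZZ13], Disegni [Dis22] computed the height of the resulting universal class, and obtained $p$-adic Gross–Zagier formulas in all weights by specialisation.

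His argument continues analytically the weight-two formula of [Dis17, Dis23a]. Nearly all the work lies in constructing the terms of the identity near every classical point, and in identifying their values there. The purpose of this paper is to do that work by simpler means.

We take as given the weight-two formula and the $p$-adic $L$-function of [Dis23b], as [Dis22] does. No result proved in [Dis22] is used. Our statements are those of the published correction [Dis26], which added a hypothesis at the nonsplit $p$-adic places.

We state the formula for one representation in § 1.1 (Theorem A), describe the universal objects in § 1.2 (Theorem B), and state the main theorem in § 1.3 (Theorem C).

### 1.1. The formula for a fixed representation

Fix a prime $p$, a totally real field $F$ with adèles $\mathbf A$, and a CM extension $E/F$ with character $\eta$, unramified at the places above $p$. Let $\mathbf B$ be a totally definite incoherent quaternion algebra over $\mathbf A$, split at $p$ and containing $E_{\mathbf A}$. Let $X=\varprojlim X_U$ be its tower of Shimura curves over $F$, which we do not compactify.

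Identify $\mathbf B_p$ with $M_2(F_p)$ in such a way that no $E_v$, $v\mid p$, consists of lower triangular matrices. The upper right entry of $t\in E_p$ is then $\mathrm{Tr}(t/\mathrm j)$, for a unique $\mathrm j\in E_p^\times$ of trace zero. We write
$$\mathcal O_p=\mathcal O_F\otimes\mathbf Z_p,\quad q=p^{[F:\mathbf Q]},\quad a(x)=\begin{pmatrix}x&\\&1\end{pmatrix},\quad n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\quad w_0=\begin{pmatrix}&1\\-1&\end{pmatrix},$$
and $a_r=a(p^r)$, $w_r=w_0a_r$.

**1.1.1. Representations.** Let $L/\mathbf Q_p$ be a sufficiently large finite extension, and let
$$W=\bigotimes_{\sigma\colon F\hookrightarrow L}\mathrm{Sym}^{n_\sigma}\otimes{\det}^{m_\sigma},$$
with $n_\sigma+2m_\sigma$ independent of $\sigma$. A cuspidal representation $\pi$ of $\mathbf B^{\infty\times}$ of weight $W$, with Galois representation $V_\pi$, is realised as
$$\pi=\varinjlim_U\big(H^1_c(\overline X_U,W^\vee)\otimes V_\pi\big)^{G_F}.$$
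We take $V_{\pi^\vee}=V_\pi^\vee(1)$, and pair $\pi$ with $\pi^\vee$ by
$$(f_1,f_2)_\pi=\mathrm{vol}(X_U)^{-1}\,\mathrm{Tr}(f_1\cup f_2)\in\mathrm{End}_{G_F}(V_\pi)=L.$$

A locally algebraic character $\chi$ is written $\chi^{\rm sm}\chi^{\rm alg}$. Let $\omega$ be the character of $\mathbf A^{\infty\times}/F^\times$ whose two factors are the central characters of $\pi$ and $W$. Let $\chi$ be a locally algebraic character of $E_{\mathbf A^\infty}^\times/E^\times$ restricting to $\omega^{-1}$, and put $V=V_\pi|_{G_E}\otimes\chi$. The pair $(\pi,\chi)$ has *trivial weight* if $W$ and $\chi^{\rm alg}$ are trivial.

**1.1.2. Heegner classes.** Extend each $\sigma$ to $E$, and consider the condition
$$\chi^{\rm alg}(t)^{-1}=\prod_\sigma\sigma(t)^{i_\sigma}\sigma(t^c)^{n_\sigma-i_\sigma}\sigma(tt^c)^{m_\sigma}\quad\text{with }0\le i_\sigma\le n_\sigma.\tag{wt}$$
It says that $E_p^\times$ acts by $(\chi^{\rm alg})^{-1}$ on a line $L\xi\subset W$, and by $\chi^{\rm alg}$ on a line $L\xi^\vee\subset W^\vee$. We put $\binom ni=\prod_\sigma\binom{n_\sigma}{i_\sigma}$.

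Let $x_0\in X(E^{\rm ab})$ be a point fixed by $E^\times$. The average of $\chi(t)[x_0t]\otimes\xi$ over the idèle classes $t$ of $E$ is a $0$-cycle with coefficients in $W\otimes\chi$. Pairing its Abel–Jacobi image with $f\in\pi$ (see § 2.1) gives
$$P(f,\xi)\in H^1(E,V),\qquad P(tf,\xi)=\chi^{\rm sm}(t)^{-1}P(f,\xi).$$

**1.1.3. Toric periods.** We call $(\pi,\chi)$ *distinguished at* a finite place $v$ if $\mathrm{Hom}_{E_v^\times}(\pi_v\otimes\chi^{\rm sm}_v,L)\ne0$. It is *locally distinguished* if this holds for all $v$ and (wt) is satisfied. Put
$$\mathscr L_v=\frac{\zeta_{F,v}(2)L(V_v,0)}{L(1,\eta_v)L(\mathrm{ad}\,V_{\pi,v},1)},\qquad Q_v(f_{1},f_{2})=\mathscr L_v^{-1}\int_{E_v^\times/F_v^\times}\chi^{\rm sm}(t)\,(tf_{1},f_{2})_v\,dt_v,$$
where $(\,,)_\pi=\prod_v(\,,)_v$, and let $Q=\prod_{v\nmid\infty}Q_v$.

The measures give volume $1$ to $E^\times\backslash E_{\mathbf A}^\times/\mathbf A^\times$, and volume $2$ to each $\mathbf C^\times/\mathbf R^\times$. The volume of $\mathcal O_{E,v}^\times/\mathcal O_{F,v}^\times$ is rational, equal to $L(1,\eta_v)^{-1}$ for $v\mid p$, and equal to $1$ for almost all $v$.

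**1.1.4. Ordinary representations.** For $x\in\mathcal O_p\cap F_p^\times$, let $\mathrm U_x=\sum_{b\in\mathcal O_p/x}n(b)a(x)$. Put $\alpha^{\rm alg}=\prod_\sigma\sigma^{n_\sigma+m_\sigma}$. We call $\pi$ *ordinary* if there is a unit-valued character $\alpha=\alpha^{\rm sm}\alpha^{\rm alg}$ of $F_p^\times$ such that
$$\pi^{\rm ord}=\{f\in\pi^{n(\mathcal O_p)}:\ \mathrm U_xf=\alpha^{\rm sm}(x)f\text{ for all }x\}$$
is nonzero. Then $V$ has a filtration $0\to V_w^+\to V\to V_w^-\to0$ at each place $w\mid p$ of $E$. We call $V$ *exceptional* if some $V_w^-$ is trivial.

Define characters of $E_p^\times$ and $F_p^\times$, and an interpolation factor, by
$$\mu=\chi_p\cdot(\alpha|\cdot|)\circ\mathrm{Nm},\qquad\nu=\alpha^2\omega_p^{-1}|\cdot|^2,\qquad e_p=\prod_{v\mid p}\mathscr L_v^{-1}\frac{\gamma(\nu^{\rm sm}_v,\psi_v)}{\gamma(\mu^{\rm sm}_v,\psi_v\circ\mathrm{Tr})}.$$
Here $\psi_v$ has level zero and $\gamma$ is Tate's factor. Note that $\mu|_{F_p^\times}=\nu$.

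**1.1.5. The formula.** Let $\Gamma_F$ be the Galois group of the maximal abelian extension of $F$ unramified outside $p$. Let $h$ be Nekovář's height pairing on extended Selmer groups, and let $\mathscr L_p'(V,0)$ be the cyclotomic derivative of the $p$-adic $L$-function. Both take values in $L\hat\otimes\Gamma_F$ and are recalled in § 2.2.

**Theorem A.** *Let $(\pi,\chi)$ be ordinary, locally distinguished and not exceptional. Assume that*
$$\chi_v\text{ is unramified at every place }v\mid p\text{ inert in }E.\tag{$\star$}$$
*Then $P$ takes values in $\widetilde H^1_f(E,V)\subset H^1_f(E,V)$, and for all $f_1\in\pi$, $f_2\in\pi^\vee$,*
$$h\big(P(f_1,\xi),P(f_2,\xi^\vee)\big)=e_p^{-1}\cdot\mathscr L_p'(V,0)\cdot\binom ni\langle\xi,\xi^\vee\rangle\cdot Q(f_1,f_2).$$

This is [Dis22, Theorem B] as corrected. There the binomial coefficient is part of the archimedean factor $\mathscr L_\infty^{-1}=2^{-[F:\mathbf Q]}\binom ni\dim W$, and $\dim W$ is absorbed into the pairing.

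### 1.2. The universal objects

**1.2.1. Hida families.** Fix a small tame level $U^p=\prod U_v$, and a nonempty finite set $S$ of places prime to $p$ such that all the data, measures included, are unramified outside $Sp$. If $v\in S$ is split, we take for $U_v$ a principal congruence subgroup in a basis diagonalising $E_v$. If $v\in S$ is nonsplit, we take $U_v$ normalised by $E_v^\times$. Such levels are cofinal, and the results for other levels follow on taking invariants.

Let $\Gamma_E$ be the quotient of $E_{\mathbf A^\infty}^\times$ by the closure of $E^\times(U^p\cap E^\times_{\mathbf A^{p\infty}})$. Put
$$\Omega=\mathcal O_p^\times\times\Gamma_E,\qquad\Lambda=\mathbf Z_p[[\Omega]],\qquad\mathfrak W=\mathrm{Spec}\,\Lambda[1/p].$$
Thus $\mathfrak W$ parametrises the pairs $(\alpha|_{\mathcal O_p^\times},\chi)$. The ordinary pairs $(\pi,\chi)$ of this tame level are the *classical points* of the cuspidal ordinary eigenvariety $\mathscr E$, which is finite over $\mathfrak W$ (§ 3.1).

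A *Hida family* is an irreducible component $\mathscr X$ of $\mathscr E$. A *$\star$-family* is an irreducible component of the closed subset of $\mathscr E$ defined by $(\star)$. The two notions agree if all the places above $p$ split in $E$.

**1.2.2. Ordinary variants.** At each classical point, choose highest-weight vectors $\zeta\in W$ and $\zeta^\vee\in W^\vee$ with $\langle w_0\zeta,\zeta^\vee\rangle=1$. Under (wt), scale $\xi$ and $\xi^\vee$ so that their highest-weight components are $\zeta$ and $\zeta^\vee$; this is possible by Lemma A.2.1. For ordinary vectors put
$$f_r=q^r\alpha^{\rm sm}(p)^{-r}a_rf,$$
$$P^{\rm ord}(f)=\lim_rP(f_r,\xi),\qquad(f_1,f_2)^{\rm ord}=\lim_r\,(w_0f_{1,r},f_2)_\pi,$$
$$Q^{\rm ord}(f_1,f_2)=\mu(\mathrm j)\,(f_{1,p},f_{2,p})^{\rm ord}\prod_{v\nmid p\infty}Q_v(f_{1,v},f_{2,v}).$$
Both sequences are eventually constant, by (2.3.2) and Proposition A.1.1.

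**Theorem B.** *Let $\mathscr X$ be a Hida family. The following objects exist over an open subset $\mathscr X'\subset\mathscr X$ containing all the classical points.*

1. *A locally free $G_{E,Sp}$-module $\mathscr V$ of rank two, with filtrations $\mathscr V_w^\pm$ by line bundles for $w\mid p$, and a locally free Hecke module $\Pi$. Their classical fibres are $V$, $V_w^\pm$ and $\pi^{U^p,\rm ord}$.*
2. *The analogous objects $\mathscr V^\iota=\mathscr V^\vee(1)$ and $\Pi^\iota$ for the contragredient family, and a perfect pairing $((\,,))$ on $\Pi\otimes\Pi^\iota$ interpolating $(\,,)^{\rm ord}$.*
3. *A pairing $\mathscr Q\colon\Pi\otimes\Pi^\iota\to\mathscr O_{\mathscr X'}$ interpolating $Q^{\rm ord}$.*
4. *Maps $\mathscr P\colon\Pi\to\widetilde H^1_f(E,\mathscr V)$ and $\mathscr P^\iota\colon\Pi^\iota\to\widetilde H^1_f(E,\mathscr V^\iota)$ interpolating $P^{\rm ord}$ at all the classical points satisfying* (wt).

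### 1.3. The universal formula

A $\star$-family is *locally distinguished* if one of its classical points is distinguished at every $v\nmid p\infty$.

**Theorem C.** *Let $\mathscr Y$ be a locally distinguished $\star$-family, contained in the Hida family $\mathscr X$. Then $\mathscr L_p$ vanishes on $\mathscr Y$, and over $\mathscr Y\cap\mathscr X'$ we have*
$$h\big(\mathscr P(f_1),\mathscr P^\iota(f_2)\big)=\mathscr L_p'\cdot\mathscr Q(f_1,f_2)$$
*for all local sections $f_1$ of $\Pi$ and $f_2$ of $\Pi^\iota$. The equality is one of rational sections of $\mathscr O_{\mathscr Y}\hat\otimes\Gamma_F$.*

Dividing both sides by $((f_3,f_4))$ gives [Dis22, Theorem D] as corrected. Exceptional points are not excluded.

**Remark 1.3.1.** Our conventions differ from those of [Dis22] in four inessential ways.

- We treat $\chi$ as a twist and trivialise the highest-weight lines, instead of enlarging the group and the Shimura variety.
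- The module $\Pi$ of *loc. cit.* is a direct summand of ours: it consists of the toric coinvariants at the finite places where $\mathbf B$ ramifies.
- In *loc. cit.*, $h$ and $\mathscr L_p'$ are viewed in a conormal bundle. This multiplies both by $1/2$.
- For the explicit matrices of [Dis22, § A.1], our $\mathrm j$ is the negative of the element so named there. By Proposition A.1.1, our sign goes with $w_0$ and the other with $-w_0$. The difference is the constant $\omega_p(-1)$, which does not appear in Theorem A.

### 1.4. Outline of the proofs

Theorem C follows from Theorem B and the weight-two formula by density. Theorem A follows from Theorem C by a local computation and multiplicity one. This plan is Disegni's. The simplifications are the following.

- One application of Burnside's theorem shows that $\mathscr E$ is étale at classical points, and factors the cohomology as $\Pi\otimes\mathscr V^\vee$ up to the twist by $\chi$ (§ 3.2). No pseudocharacters, newforms or Bernstein components are needed.
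- The toric period at $v\in S$ is a Hecke operator, given by a finite sum or a geometric series (§ 4.2). This replaces the local Langlands correspondence in families, its local-global compatibility, and the interpolation of zeta integrals.
- The Selmer condition at $p$ holds because the exceptional locus contains no divisor (§ 5.2). This replaces a universal-norm argument.
- A single kernel computes the toric period at $p$, with no distinction between split and nonsplit places. Its algebraic analogue is the binomial theorem (Appendix A).

### 1.5. Related work

The norm-compatible cycles of § 5.1 go back to [How07, Fou13]. Their comparison across weights modulo $p^m$ follows the idea of [Dis22] and [JLZ21]. The pairing of § 4.1 is a version of Ohta's [Oht95], and the combination of Burnside's theorem with Nakayama's lemma is a standard device of deformation theory. Lemma 4.2.1 is a rank-two case of results of Saha [Sah14]. The use of weights in § 5.2 is inspired by [How07, § 2.4].

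Cai and Fan [CF21] interpolate local periods in great generality by summing series of matrix coefficients; § 4.2 is an elementary instance of their idea. That interpolation factors come from open orbits is a known principle: see [Mol15, LS17], and [Loe21] for norm relations.

Büyükboduk and Neamti [BN26] have found a quite different approach to $p$-adic Gross–Zagier formulas, through Beilinson–Flach elements. It covers non-ordinary forms, but requires $F=\mathbf Q$, $p$ split, the classical Heegner hypothesis and a big-image condition.

### 1.6. Notation

We fix $\overline{\mathbf Q}_p\cong\mathbf C$. Class field theory matches uniformisers with geometric Frobenius elements. Volumes, signs and the scaling of $h$ are normalised so that, in trivial weight, $(\,,)_\pi$ and $h$ are the pairings of [Dis23a]. We write $T_v,S_v$ for the spherical Hecke operators, $q_v$ for the residue cardinality, and $\mathscr H$ for the Hecke algebra of level $\prod_{v\in S}U_v$.

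## 2. Automorphic and Galois representations

### 2.1. Local systems and cycles

Let $U$ be small, and let $J$ be a $U_p$-module on which $F^\times\cap U$ acts trivially. The associated sheaf on $X_U$ has as sections the functions on $X$ with $\varphi(xu)=u_p^{-1}\varphi(x)$. Cycles with coefficients in $J$ obey $[xu]\otimes y=[x]\otimes u_py$.

If $J$ is algebraic, $\mathbf B^{\infty\times}$ acts by $(g\varphi)(x)=g_p\varphi(xg)$ and $([x]\otimes y)g=[xg]\otimes g_p^{-1}y$. The Galois element attached to an idèle $t$ of $E$ sends $x_0$ to $x_0t$, so the cycle of § 1.1.2 is $G_E$-invariant.

Fix a place $v\notin Sp$ and put $\tau=T_v^2-(q_v+1)^2S_v$. The group $\mathbf B^{\infty\times}$ acts on the geometric components of $X$ through the reduced norm. Hence $\tau$ kills $H^2(\overline X_U,J)$, for any $J$ and any level at $p$. Every $G_E$-invariant cycle $D$ with coefficients in $J\otimes\chi$ therefore has a class
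$$\mathrm{AJ}(D\tau)\in H^1\big(E,H^1(\overline X_U,J)(1)\otimes\chi\big),$$
functorial in $J$ and compatible with correspondences.

The eigenvalue $\lambda_\pi(\tau)$ is nonzero because $\pi_v$ is essentially tempered. We define $P(f,\xi)=\lambda_\pi(\tau)^{-1}\langle f,\mathrm{AJ}(D\tau)\rangle$, where $D$ is the cycle of § 1.1.2. This is the usual class when $D$ is homologically trivial. In trivial weight it is the Kummer class of the Heegner point of [YZZ13, Dis23a], since $\tau$ also kills the Hodge classes [YZZ13, § 3.1.3].

### 2.2. Results used in the proof

**2.2.1. Galois representations** ([Car86, Sai09, Bla06, Hid89]). The cuspidal part of $H^1_c(\overline X_U,W^\vee)$ is $\bigoplus_\pi\pi^U\otimes V_\pi^\vee$. The spherical Hecke operators separate these summands from one another and from the Eisenstein part. Each $V_\pi$ is absolutely irreducible and odd, with determinant $\omega\chi_{\rm cyc}$.

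At every finite place, local-global compatibility holds and $\pi_v$ is essentially tempered. In particular the Weil–Deligne representations of $V$ are pure of weight $-1$. By local duality and the Euler characteristic formula, $H^\bullet(E_w,V)=0$ for $w\nmid p$.

If $\pi$ is ordinary, then $\pi_p^{\rm ord}$ is a line, equal to the whole unit-root part of $\alpha^{\rm alg}(p)\mathrm U_p$. For $v\mid p$, the restriction $V_\pi|_{G_{F_v}}$ has subcharacter $\alpha\chi_{\rm cyc}$ and quotient $\omega\alpha^{-1}$. These have different Hodge–Tate weights. The representation $\pi_v$ is a principal series or special, and in the second case $(\alpha_v^{\rm sm})^2=\omega_v^{\rm sm}$.

**2.2.2. Local periods** ([Wal85, Tun83, Sai93]). The space $\mathrm{Hom}_{E_v^\times}(\pi_v\otimes\chi_v^{\rm sm},L)$ has dimension at most one. The integral $Q_v$ converges absolutely, and it is nonzero exactly when that space is. On spherical vectors for unramified data, $Q_v=(\,,)_v$. A principal series is always distinguished. A locally distinguished pair has root number $-1$.

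**2.2.3. Selmer groups and heights** ([Nek06, Chapters 4, 6, 11]). Let $R$ be a localisation of a complete Noetherian local ring with finite residue field of characteristic $p$. Let $\mathscr V$ be a continuous, finite projective $R[G_{E,Sp}]$-module with filtrations as in Theorem B. Put $\mathscr V_w^-=\mathscr V$ for $w\nmid p$. There is an exact sequence
$$\bigoplus_{w\mid Sp}H^0(E_w,\mathscr V^-_w)\to\widetilde H^1_f(E,\mathscr V)\to H^1(G_{E,Sp},\mathscr V)\to\bigoplus_{w\mid Sp}H^1(E_w,\mathscr V_w^-).\tag{2.2.1}$$
The local cohomology complexes are perfect and commute with derived base change. The pairing
$$h\colon\widetilde H^1_f(E,\mathscr V)\otimes\widetilde H^1_f(E,\mathscr V^\vee(1))\to R\hat\otimes\Gamma_F$$
is a Bockstein map followed by a cup product, so it is compatible with base change. It recovers the classical $p$-adic height at non-exceptional classical points.

**2.2.4. The $p$-adic $L$-function** ([Dis23b, Theorem A], scaled as in [Dis22, § 1.4]). A Hida family $\mathscr X$ lies in a Hida family $\mathscr X^\sharp$ for $\mathrm{GL}_2\times\mathrm{Res}_{E/F}\mathbf G_m$, on which the relation between $\chi$ and $\omega$ is dropped. There is a meromorphic function $\mathscr L_p$ on $\mathscr X^\sharp$, characterised by the interpolation of critical values, that is regular at the classical points of $\mathscr X$ satisfying (wt).

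We need only the following values. Let $(\pi,\chi)\in\mathscr X$ have trivial weight, and let $\chi_F$ be a finite-order character of $\Gamma_F$. If $\mathscr L_p$ is regular at $(\pi,\chi\cdot\chi_F\circ\mathrm{Nm})$, its value there is $e_p\prod_v\mathscr L_v$, computed for that pair. The product runs over all places and is defined by analytic continuation, with $\mathscr L_v=2$ for $v\mid\infty$.

We denote by $\mathscr L_p'$ the derivative of $\mathscr L_p(\pi,\chi\cdot\chi_F\circ\mathrm{Nm})$ at $\chi_F=1$, and by $\mathscr L_p'(V,0)$ its value at a point.

**Theorem 2.2.5** ([Dis23a, Theorem B and its corrigendum]). *The formula of Theorem A holds if, in addition, $(\pi,\chi)$ has trivial weight and $\pi_v$ is a principal series for all $v\mid p$.*

Such pairs are never exceptional, by purity. The cyclotomic $p$-adic $L$-function in *loc. cit.* takes the values listed in § 2.2.4. Since finite-order characters are dense, it agrees with the restriction of $\mathscr L_p$ near $\chi_F=1$.

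### 2.3. A matrix identity

Let $\theta\in E_p$ be the element whose second column is $(1,0)^{\rm T}$. Its first column is $(\mathrm{Tr}\,\theta,-\mathrm{Nm}\,\theta)^{\rm T}$, so
$$1+\beta\theta=n(\beta)\begin{pmatrix}\mathrm{Nm}(1+\beta\theta)&0\\-\beta\,\mathrm{Nm}\,\theta&1\end{pmatrix}\qquad(\beta\in F_p).\tag{2.3.1}$$

Let $f\in\pi^{\rm ord}$. For small $\beta$, the last matrix fixes all the $f_{r'}$ with $r'\ge0$. The equation $\mathrm U_pf=\alpha^{\rm sm}(p)f$ shows that $n(\beta)f_{r'}$ has average $f_r$ over $\beta\in p^r\mathcal O_p$, if $r'\geq r$. Hence
$$f_r=\operatorname*{avg}_{\beta\in p^r\mathcal O_p}\,(1+\beta\theta)f_{r'}\qquad(r'\ge r\gg0).\tag{2.3.2}$$
In particular $P(f_r,\xi)$ is independent of $r\gg0$.

## 3. Sheaves on Hida families

### 3.1. Hida theory

Let $I_r\subset\mathrm{GL}_2(\mathcal O_p)$ consist of the matrices that are upper triangular modulo $p^r$, and let $X_r=X_{U^pI_r}$. For $r\ge1$, the map $X_{r+1}\to X_r$ has degree $q$.

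Let $\alpha,\chi$ be the universal characters with values in $\Lambda^\times$, and put $\omega=\chi^{-1}|_{\mathbf A^{\infty\times}}$. Define
$$\kappa(\mathrm{diag}(x,y))=\alpha(x/y)\,\omega(y).$$
If $A$ is a $\Lambda$-algebra of finite cardinality, $\kappa$ defines an $A$-valued character of $I_r$ for $r\gg0$. Put
$$M(A)=H^1_c(\overline X_r,A(\kappa^{-1}))^{\rm ord}.$$
Here $(\mathrm U_x\varphi)(y)=\sum_b\varphi(y\,n(b)a(x))$, and the ordinary part is the summand on which $\mathrm U=\mathrm U_p$ is invertible. For profinite $A$, take the limit over its finite quotients.

Suppose that an $\mathcal O_L$-point of $\Lambda$ is *classical*, meaning that it is locally algebraic and $\kappa^{\rm alg}$ is the highest weight of some $W$. Choose a $\mathrm{GL}_2(\mathcal O_p)$-stable lattice $W^\circ$ that is the sum of its weight spaces and has $\zeta$ as a primitive vector. Then
$$\alpha^{\rm alg}(p)^r\,a_r^{-1}y\equiv(\text{highest-weight component of }y)\pmod{p^r}\qquad(y\in W^\circ).\tag{3.1.1}$$
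Choose $s\geq1$ such that $\kappa^{\rm sm}$ is a character of $I_s$. Pulling back to $X_r$ and evaluating on $\zeta$ modulo $p^m$, for $r\gg m$, gives in the limit a map
$$\zeta_*\colon H^1_c\big(\overline X_s,(W^\circ\otimes\kappa^{\rm sm})^\vee\big)^{\rm ord}\to M(\mathcal O_L).$$
It takes $\alpha^{\rm alg}(x)\mathrm U_x$ to $\mathrm U_x$, and commutes with $G_F$ and the other Hecke operators.

**Proposition 3.1.1** (Hida). *The module $M(A)$ is independent of $r\gg0$, finite projective over $A$, and compatible with base change. The maps $\zeta_*$ are isomorphisms.*

*Proof.* The operator $\mathrm U$ maps level $r+1$ to level $r$, which gives independence of $r$ for all the coefficients above. On $H^0_c$ and $H^2_c$, it is $q$ times a translation, hence nilpotent.

So $J\mapsto H^1_c(\overline X_r,J(\kappa^{-1}))^{\rm ord}$ is an exact functor of the finite $A$-module $J$. It therefore equals $M(A)\otimes_AJ$, with $M(A)$ flat.

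Finally, $\alpha^{\rm alg}(p)^ma_m$ kills the kernel of evaluation on $\zeta$ modulo $p^m$. The cohomology of this kernel thus has no ordinary part. ∎

The centre acts on $M(\Lambda)[1/p]$ by $\omega$ times the action of a finite group. Let $M$ be the summand on which it acts by $\omega$. Let $\mathbf T\subset\mathrm{End}(M)$ be the $\Lambda[1/p]$-algebra generated by the $\mathrm U_x$ and the $T_v,S_v$ for $v\notin Sp$, and put $\mathscr E=\mathrm{Spec}\,\mathbf T$. For modular curves we discard the Eisenstein components; the others have only cuspidal points over classical weights, by the control theorem for cusp forms [Hid89].

By Proposition 3.1.1, the points of $\mathscr E$ over classical weights are its classical points. Call such a point *good* if it has trivial weight and $\pi_v$ is a principal series for all $v\mid p$.

For a closed subgroup $\Omega'\subset\Omega$, put $\mathfrak W(\Omega')=\mathrm{Spec}\,\mathbf Z_p[[\Omega/\Omega']][1/p]$. It is regular, of pure codimension $\mathrm{rank}_{\mathbf Z_p}\Omega'$ in $\mathfrak W$.

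**Lemma 3.1.2.** *Let $\mathscr Y\subset\mathscr E$ be an irreducible closed subset mapping onto a component of some $\mathfrak W(\Omega')$. Then the points of trivial weight are dense in $\mathscr Y$. In a Hida family or a $\star$-family, the good points are dense.*

*Proof.* Finite-order characters are dense in $\mathfrak W(\Omega')$, and $\mathscr Y$ is finite over its image. This proves the first claim.

The preimage of $\mathfrak W(\Omega')$ in $\mathrm{Spec}\,\mathbf T$ is the support of a module that is projective over $\mathfrak W(\Omega')$. So each of its components satisfies the hypothesis. This covers Hida families and $\star$-families. In both, $\alpha|_{\mathcal O_p^\times}$ varies independently of $\chi$. The conditions $\alpha_v^2\ne\omega_v$ therefore define a nonempty open subset, and its points of trivial weight are good. ∎

### 3.2. Factorisation of the cohomology

Fix a Hida family $\mathscr X=\mathrm{Spec}\,R$, with eigensystem $\lambda\colon\mathbf T\to R$. Here $R=R^\circ[1/p]$ for a complete local domain $R^\circ$ finite over $\Lambda$. Extend $\alpha$ to $F_p^\times$ by $\alpha(x)=\lambda(\mathrm U_x)$. Choose a complex conjugation $\mathrm c\in G_F$, and define
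$$\mathscr M=(M\otimes_\Lambda R)[\lambda],\qquad\Pi=\mathscr M^{\mathrm c=1},\qquad\mathscr V_0=\mathrm{Hom}_{\mathscr H\otimes R}(\Pi,\mathscr M)^\vee,\qquad\mathscr V=\mathscr V_0|_{G_E}\otimes\chi,$$
where $[\lambda]$ denotes the eigenspace. These are coherent sheaves on $\mathscr X$, and the Galois actions come from continuous actions on finite $R^\circ$-modules.

Each property established below is open and is checked at every classical point. We shrink $\mathscr X'$ accordingly, a finite number of times.

**Proposition 3.2.1.** *Near each classical point $z$, the scheme $\mathscr X$ is regular, the sheaves $\Pi$ and $\mathscr V_0$ are locally free, and $\mathscr M=\Pi\otimes\mathscr V_0^\vee$. The fibre of this factorisation at $z$ is, via $\zeta_*$, the summand $\pi^{U^p,\rm ord}\otimes V_\pi^\vee$ of the cohomology.*

*Proof.* View $z$ as an $L$-point, and let $A$ be the completed local ring of $\mathfrak W_L$ at its image. Let $M_z$ be the summand of $M\otimes A$ supported at $z$. It is free over $A$. By Proposition 3.1.1 and § 2.2.1, its fibre is $\pi^{U^p,\rm ord}\otimes V_\pi^\vee$.

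This fibre is absolutely irreducible under $\mathscr H\otimes L[G_F]$. By Burnside's theorem and Nakayama's lemma, the map
$$\mathscr H\otimes A[G_F]\to\mathrm{End}_A(M_z)$$
is surjective. As $\mathbf T$ commutes with its image, $\mathbf T$ acts on $M_z$ by scalars. The local factor of $\mathbf T\otimes A$ at $z$ acts faithfully, so it equals $A$.

Thus $\mathscr E\to\mathfrak W$ is étale at $z$, and $A$ is also the completed local ring of $\mathscr X_L$. By flatness, $\mathscr M\otimes_RA=M_z$. So $\mathscr X$ is regular and $\mathscr M$ is free near $z$, with the stated fibre.

Since $V_\pi$ is odd, the fibre of the summand $\Pi$ is isomorphic to $\pi^{U^p,\rm ord}$. Burnside and Nakayama now give $\mathrm{End}_{\mathscr H}(\Pi)=\mathscr O$ near $z$.

Since $V_\pi$ is irreducible, there is $g\in G_F$ such that $(1-\mathrm c)g$ is nonzero on $(V_\pi^\vee)^{\mathrm c=1}$. Near $z$, this element gives an $\mathscr H$-linear isomorphism $\Pi\to\mathscr M^{\mathrm c=-1}$. Hence $\mathscr M\cong\Pi\oplus\Pi$ as an $\mathscr H$-module, and the remaining assertions follow. ∎

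By density of the classical points, $\mathscr V_0$ is unramified outside $Sp$.

**Proposition 3.2.2.** *Let $v\mid p$, and put $\rho^+=\alpha\chi_{\rm cyc}$ and $\rho^-=\omega\alpha^{-1}$ on $G_{F_v}$. Near each classical point, the $\rho^+$-eigensheaf $\mathscr V_0^+\subset\mathscr V_0$ is a subbundle of rank one, and $G_{F_v}$ acts on the quotient by $\rho^-$.*

*Proof.* For all $g,g'\in G_{F_v}$, the identity
$$(g-\rho^+(g))(g'-\rho^-(g'))=0$$
holds at the classical points, hence on $\mathscr V_0$. So $g'-\rho^-(g')$ maps $\mathscr V_0$ into $\mathscr V_0^+$.

Given a classical point $z$, choose $g'$ with $\rho^+(g')\ne\rho^-(g')$ at $z$. Near $z$, the operator $(g'-\rho^-(g'))/(\rho^+(g')-\rho^-(g'))$ is a projector of rank one onto $\mathscr V_0^+$. ∎

Twisting by $\chi$ gives the $\mathscr V_w^\pm$. This proves Theorem B.1.

## 4. Pairings

### 4.1. Global duality

The involution $(\pi,\chi)\mapsto(\pi\otimes\omega^{-1},\chi^{-1})$ preserves the classical points, so by density it extends to $\mathscr E$. A superscript $\iota$ denotes the objects of § 3 for the image of $\mathscr X$, pulled back to $\mathscr X$. In particular $\kappa^\iota(\mathrm{diag}(x,y))=\kappa(\mathrm{diag}(y,x))^{-1}$.

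The element $w_r$ normalises $I_r$ and exchanges the diagonal entries. So for finite $A$ we may define a $G_F$-equivariant pairing
$$M(A)\otimes M^\iota(A)\to A(-1),\qquad\varphi_1\otimes\varphi_2\mapsto\mathrm{Tr}_{\overline X_r}\big(w_r^*\mathrm U^{-r}\varphi_1\cup\varphi_2\big).$$
It is independent of $r$. Indeed, the trace from $X_{r+1}$ to $X_r$ is the sum of the translations by $n(p^rb)^{\rm T}$, $b\in\mathcal O_p/p$. Since $n(p^rb)^{\rm T}w_{r+1}=w_r\,n(-b)\,a_1$, it sends $w_{r+1}^*\varphi$ to $w_r^*\mathrm U\varphi$.

Pass to the limit over the finite quotients of $R^\circ$, and multiply by the constant $q^r/\mathrm{vol}(X_r)$. We obtain
$$\mathscr M\otimes\mathscr M^\iota\to R(-1).\tag{4.1.1}$$

**Proposition 4.1.1.** *At each classical point, (4.1.1) is perfect and induces $(\,,)^{\rm ord}$.*

*Proof.* For $y\in W^\circ$, the highest-weight component of $w_0^{-1}y$ is $\langle y,\zeta^\vee\rangle\zeta$. By (3.1.1),
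$$\alpha^{\rm alg}(p)^rw_r^{-1}y\equiv\langle y,\zeta^\vee\rangle\,\zeta\pmod{p^r}.$$
Let $\varphi_1,\varphi_2$ be integral ordinary classes belonging to $\pi,\pi^\vee$. Applying the congruence to the coefficients of $\varphi_2$ gives, for $r\gg m$,
$$\alpha^{\rm alg}(p)^r\,\mathrm{Tr}_{\overline X_r}(w_r\varphi_1\cup\varphi_2)\equiv\mathrm{Tr}_{\overline X_r}(w_r^*\zeta_*\varphi_1\cup\zeta_*^\vee\varphi_2)\pmod{p^m}.$$
Divide by the unit $\alpha(p)^r$, let $m\to\infty$, and multiply by $q^r/\mathrm{vol}(X_r)$. The left side gives $(\,,)^{\rm ord}$ and the right side gives (4.1.1). The former is perfect by Proposition A.1.1. ∎

Put $\mathscr V_0^\iota=\mathscr V_0^\vee(1)$ and $\Pi^\iota=\Pi^\vee$. Over $\mathscr X'$ we then have
$$\mathscr M^\iota=\mathscr M^\vee(-1)=\Pi^\iota\otimes(\mathscr V_0^\iota)^\vee,$$
and we use this as the factorisation for the contragredient family. The tautological pairing $((\,,))$ on $\Pi\otimes\Pi^\iota$ interpolates $(\,,)^{\rm ord}$. This proves Theorem B.2.

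### 4.2. Interpolation of the toric pairings

**Lemma 4.2.1.** *For $v\in S$, the numbers $\mathscr L_v$ are interpolated by a unit on $\mathscr X'$.*

*Proof.* The automorphism group of a finite $R^\circ$-module is virtually pro-$p$, so Grothendieck's monodromy argument [ST68, Appendix] applies. An open subgroup of inertia at $v$ therefore acts on $\mathscr V_0$ through the exponentials of multiples of a nilpotent operator $N$. We may assume that it is killed by $\chi$.

If $N\ne0$, the two Frobenius eigenvalues have ratio $q_v^{\pm1}$ generically, hence everywhere. By purity, $N$ is then nonzero at every classical point. In either case, $N$ and $\mathrm{ad}\,N$ have constant rank near the classical points.

The inertia invariants of $\mathscr V$ and of $\mathrm{ad}\,\mathscr V_0$ are the invariants of a finite group in the kernels of these operators. They are therefore locally free and commute with specialisation. The inverse Euler factors are determinants on them, and are nonzero at classical points by purity. ∎

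For $v\in S$ and $t\in E_v^\times$, let $[t]=\chi(t)\,e\,t\,e\in\mathrm{End}(\Pi)$, where $e$ is the idempotent of $U_v$. This is a locally constant function on $E_v^\times/F_v^\times$. If $v$ is nonsplit, put
$$\Theta_v=\mathscr L_v^{-1}\int_{E_v^\times/F_v^\times}[t]\,dt_v,$$
which is a finite sum.

If $v$ is split, let $t_\pm=(\varpi_v^{\pm1},1)$. The Iwahori factorisation of $U_v$ gives $[t_\pm^k]=[t_\pm]^k$ for $k\ge0$. At a classical point these powers tend to $0$ in the complex topology, because tempered matrix coefficients decay. So $1-[t_\pm]$ is invertible near the classical points, and we may put
$$\Theta_v=\mathscr L_v^{-1}\Big(\int_{\mathcal O_{E,v}^\times/\mathcal O_{F,v}^\times}[t]\,dt_v\Big)\Big(\frac1{1-[t_+]}+\frac1{1-[t_-]}-1\Big).$$

In both cases $Q_v(f_1,f_2)=(\Theta_vf_1,f_2)_v$ at every classical point; in the split case this is the sum of two geometric series. The places outside $Sp$ contribute nothing, by § 2.2.2. With $\Theta=\prod_{v\in S}\Theta_v$, the pairing
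$$\mathscr Q(f_1,f_2)=\mu(\mathrm j)\,((\Theta f_1,f_2))$$
therefore interpolates $Q^{\rm ord}$. This proves Theorem B.3.

## 5. The universal Heegner class

### 5.1. Construction and specialisations

For $r\gg0$, the set $K_r=\mathcal O_p^\times(1+p^r\mathcal O_p\theta)$ is the unit group of an order in $E_p$. The quotient $K_r/K_{r+1}$ is represented by the $1+\beta\theta$ with $\beta\in p^r\mathcal O_p/p^{r+1}\mathcal O_p$. Let $Y_r=\Gamma_E/K_r$, a finite group.

Since $\mathcal O_E^\times/\mathcal O_F^\times$ is finite, the global units in $K_r$ lie in $F$ for $r\gg0$. Then $K_r/K_{r+1}$ acts freely on $Y_{r+1}$, and $C=q^r/|Y_r|$ is independent of $r$.

For a finite quotient $A$ of $R^\circ$ and $r\gg0$, consider the cycle
$$D_r=\sum_{t\in Y_r}\chi(t)\,[x_0ta_r]$$
on $X_r$, with coefficients in $A(\kappa)\otimes\chi$. By (2.3.1), $a_r^{-1}K_ra_r\subset I_r$, and $\kappa(a_r^{-1}ka_r)\chi(k)=1$ in $A$ for $k\in K_r$. So $D_r$ is well defined. It is $G_E$-invariant by § 2.1.

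For $b\in\mathcal O_p$, (2.3.1) also shows that $(1+p^rb\theta)a_{r+1}$ equals $a_r\,n(b)\,a_1$ times an element of $I_r$ killed by $\kappa$. Hence $D_{r+1}$ pushes forward to $D_r\mathrm U$.

It follows that the pairings of $\mathrm{AJ}(D_r\tau)$ with $\mathrm U^{-r}\varphi$, for $\varphi\in M(A)$, define a class in $H^1(E,M(A)^\vee\otimes\chi)$ independent of $r$. Pass to the limit over $A$, which is allowed because the groups $H^0$ are finite. Restrict to $\mathscr M$ and multiply by $C\lambda(\tau)^{-1}$. As $\mathscr M^\vee\otimes\chi=\Pi^\vee\otimes\mathscr V$, the result is a map over $\mathscr X'$,
$$\mathscr P\colon\Pi\to H^1(E,\mathscr V).$$

**Proposition 5.1.1.** *At a classical point satisfying* (wt)*, the map $\mathscr P$ specialises to $P^{\rm ord}$.*

*Proof.* Let $f\in\pi^{U^p,\rm ord}$, scaled to be integral with respect to $W^\circ$ and a stable lattice $T\subset V$. By the definitions of $P$ and $f_r$,
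$$C^{-1}\lambda(\tau)\,P(f_r,\xi)=\alpha(p)^{-r}\big\langle f,\mathrm{AJ}(D_r'\tau)\big\rangle,$$
where
$$D_r'=\sum_{t\in Y_r}\chi(t)\,[x_0ta_r]\otimes\alpha^{\rm alg}(p)^ra_r^{-1}\xi$$
is a cycle on $X_r$ with coefficients in $W\otimes\kappa^{\rm sm}\otimes\chi$.

By (3.1.1), for $r\gg m$ the vector $\alpha^{\rm alg}(p)^ra_r^{-1}\xi$ is integral and congruent to $\zeta$ modulo $p^m$. So the right side is congruent to $\langle\mathrm U^{-r}\zeta_*f,\mathrm{AJ}(D_r\tau)\rangle$. This is the reduction of the specialisation of $C^{-1}\lambda(\tau)\mathscr P(f)$.

The left side is independent of $r\gg0$. The group $H^1(E,T)$ is $p$-adically separated with finite torsion, so letting $m\to\infty$ gives the equality. ∎

### 5.2. Local properties

For $w\mid v\mid p$, let $\rho_w=\chi_w\cdot(\omega\alpha^{-1})\circ\mathrm{Nm}$ be the character of $\mathscr V_w^-$.

**Lemma 5.2.1.** *There is no prime divisor of $\mathscr X$ on which $\rho_w$ is trivial.*

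*Proof.* Suppose that $\mathscr D$ is one. On units, $\prod_{w\mid v}\rho_w$ is the universal character of $\Omega$ composed with
$$\phi\colon\mathcal O_{E,v}^\times\to\Omega,\qquad u\mapsto(\mathrm{Nm}(u)^{-1},\ u/\mathrm{Nm}(u)).$$
The image of $\mathscr D$ in $\mathfrak W$ is a prime divisor contained in $\mathfrak W(\phi(\mathcal O_{E_w}^\times))$. This locus has positive codimension, so that image is one of its components. By Lemma 3.1.2, the points of trivial weight are dense in $\mathscr D$.

At such a point $V_w^-$ has weight $0$. By purity $\pi_v$ is special, so $\alpha_v^2=\omega_v$. This identity therefore holds on $\mathscr D$. If $v$ splits, we have $\rho_w\rho_{w^c}=\omega_v\alpha_v^{-2}$, so $\rho_{w^c}$ is trivial on $\mathscr D$ too. In all cases, $\mathscr D$ lies over $\mathfrak W(\mathrm{im}\,\phi)$.

But $\mathrm{im}\,\phi$ has rank at least two. Its first component has infinite image. On the norm-one units, its second component has finite kernel, because $\mathcal O_E^\times/\mathcal O_F^\times$ is finite. So $\mathscr D$ has codimension at least two, a contradiction. ∎

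**Proposition 5.2.2.** *Over $\mathscr X'$, the map $\mathscr P$ lifts uniquely to $\widetilde H^1_f(E,\mathscr V)$.*

*Proof.* Let $u$ be a cocycle representing $\mathscr P(f)$ over a small affine open subset of $\mathscr X'$. We treat three kinds of places $w$.

Let $w\nmid Sp$. The restriction of $u$ to inertia is a homomorphism. It vanishes at every classical point, since $H^1(E_w,V)=0$, so it is zero. Thus $u$ is a cocycle of $G_{E,Sp}$.

Let $w\mid S$. The perfect complex $\mathrm R\Gamma(E_w,\mathscr V)$ is acyclic at the classical points. So we may assume that it is acyclic on $\mathscr X'$.

Let $w\mid p$, and let $u^-$ be the image of $u|_{G_{E_w}}$ in $\mathscr V_w^-$. At a good point, $u$ specialises to a Kummer class, so $u^-$ specialises into $H^1_f(E_w,V_w^-)$. This group is zero, because $V_w^-$ is nontrivial with Hodge–Tate weight $0$. Hence
$$(\rho_w(g_0)-1)\,u^-(g)=(\rho_w(g)-1)\,u^-(g_0)\qquad(g,g_0\in G_{E_w})$$
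at the good points, and so identically. Choosing $g_0$ with $\rho_w(g_0)\ne1$ in $R$, we find
$$u^-(g)=(\rho_w(g)-1)\,y$$
for a rational section $y$ of $\mathscr V_w^-$. Along a polar divisor of $y$, the character $\rho_w$ would be trivial. By Lemma 5.2.1 there is no such divisor. As $\mathscr X'$ is regular, $y$ is regular, and $u^-$ is a coboundary.

The lift now exists by (2.2.1). It is unique because all the $H^0(E_w,\mathscr V_w^-)$ vanish. ∎

The same construction for the contragredient family gives $\mathscr P^\iota$. This completes the proof of Theorem B.

## 6. Proofs of the main theorems

### 6.1. Proof of Theorem C

Let $z_0\in\mathscr Y$ be a classical point distinguished away from $p\infty$. At a sufficiently small tame level, $\Theta$ is nonzero at $z_0$ by § 2.2.2. It is then nonzero on a dense open subset of $\mathscr Y$, all of whose classical points are distinguished away from $p\infty$. By Lemma 3.1.2, the set $Z$ of locally distinguished good points is dense in $\mathscr Y$. This conclusion does not depend on the tame level.

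At a point of $Z$ the root number is $-1$, so $\mathscr L_p$ vanishes by § 2.2.4. Hence $\mathscr L_p$ vanishes on $\mathscr Y$.

At any classical point satisfying (wt), Proposition A.1.1 gives
$$\mu^{\rm alg}(\mathrm j)\,Q(f_{1,r},f_{2,r})=e_p\,Q^{\rm ord}(f_1,f_2)\qquad(r\gg0).\tag{6.1.1}$$
At a point of $Z$ we have $\mu^{\rm alg}=1$. Theorem 2.2.5, applied to $f_{1,r}$ and $f_{2,r}$, then reads
$$h\big(P^{\rm ord}(f_1),P^{\rm ord}(f_2)\big)=\mathscr L_p'(V,0)\,Q^{\rm ord}(f_1,f_2).$$
Such a point is not exceptional, so $\widetilde H^1_f(E,V)$ injects into $H^1(E,V)$ by (2.2.1). By Theorem B and § 2.2.3, the last equality is therefore the specialisation of the identity of Theorem C. As $Z$ is dense, the theorem follows. ∎

### 6.2. Proof of Theorem A

We first check that $e_p\ne0$. Otherwise $\mu_w^{\rm sm}=|\cdot|_w$ for some $w\mid v\mid p$. By purity $\pi_v$ is special, so $(\alpha_v^{\rm sm})^2=\omega_v^{\rm sm}$ and $\rho_w^{\rm sm}=1$. The character $\alpha_v^2\omega_v^{-1}=\prod_{\sigma\mid v}\sigma^{n_\sigma}$ is unit-valued, so these $n_\sigma$ vanish. Then (wt) gives $\rho_w^{\rm alg}=1$, and $V$ is exceptional, contrary to hypothesis.

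By (2.2.1), $\widetilde H^1_f(E,V)$ injects into $H^1(E,V)$. Its image lies in the Bloch–Kato group [BK90]. Indeed, (wt) gives $\mathrm{Fil}^0D_{\rm dR}(V_w^+)=0$, so all classes in $H^1(E_w,V_w^+)$ are de Rham, and $H^1_g(E_w,V)=H^1_f(E_w,V)$ by purity. The same holds for $V^\vee(1)$, which is the conjugate of $V$.

By local distinction, there are ordinary vectors $f_1,f_2$ with $Q^{\rm ord}(f_1,f_2)\ne0$. Choose a tame level fixing them and $\chi$. By $(\star)$, the pair $(\pi,\chi)$ lies on a $\star$-family, which is locally distinguished. Specialise Theorem C at this point and use (6.1.1). For $r\gg0$ we obtain
$$h\big(P(f_{1,r},\xi),P(f_{2,r},\xi^\vee)\big)=e_p^{-1}\,\mathscr L_p'(V,0)\,\mu^{\rm alg}(\mathrm j)\,Q(f_{1,r},f_{2,r}).$$
By Lemma A.2.1, this is the required formula for a pair of vectors on which $Q$ does not vanish.

By multiplicity one, $Q=\ell_1\otimes\ell_2$, where $\ell_1$ and $\ell_2$ generate the lines of toric functionals on $\pi$ and $\pi^\vee$. Likewise $P(\cdot,\xi)$ is $\ell_1$ times a fixed class, and $P(\cdot,\xi^\vee)$ is $\ell_2$ times a fixed class. Since $\ell_1(f_{1,r})\ell_2(f_{2,r})\ne0$, both classes lie in the Selmer groups, and the formula holds for all vectors. ∎

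**Remark 6.2.1.** Condition $(\star)$ is needed only in Theorem 2.2.5. If it were removed there, the same proof would give Theorem C for every locally distinguished Hida family.

## Appendix A. Local computations

### A.1. Pairings at $p$

Fix $v\mid p$. In this subsection we drop the subscript $v$ and the superscript "sm". Write $\mathcal O=\mathcal O_F$, $\psi_E=\psi\circ\mathrm{Tr}$ and $f_r=|p|^{-r}\alpha(p)^{-r}a_rf$.

Let $d^\times y=dy/|y|$ on $F^\times$ and $d^\times u=du/|u|_E$ on $E^\times$, for the self-dual additive measures. Their quotient is the measure $dt$ of § 1.1.3. By temperedness, the complex absolute value of $\mu$ is $|\cdot|_E^{1/2}$ or $|\cdot|_E$. So the Tate integrals below converge absolutely.

**Proposition A.1.1.** *Let $f\in\pi^{\rm ord}$ and $f'\in\pi^{\vee,\rm ord}$ be nonzero. For $r\gg0$, the number $(w_0f_r,f')$ is nonzero and independent of $r$, and*
$$\int_{E^\times/F^\times}\chi(t)\,(tf_r,f_r')\,dt=\mu(\mathrm j)\,\frac{\gamma(\nu,\psi)}{\gamma(\mu,\psi_E)}\,(w_0f_r,f').$$

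*Proof.* Use the Kirillov models for $\psi$ and $\psi^{-1}$, in which $\int_{F^\times}\varphi\varphi'\,d^\times y$ is an invariant pairing [JL70, § 2]. Up to scalars, the eigenvalue equations give
$$f_r=\alpha|\cdot|\,\mathbf 1_{p^{-r}\mathcal O},\qquad f_r'=\alpha\omega^{-1}|\cdot|\,\mathbf 1_{p^{-r}\mathcal O}.$$
Kirillov functions have bounded support in $F$. So $(f_r,\varphi')$ is eventually constant for each $\varphi'\in\pi^\vee$, and $\delta=\lim f_r$ is a functional on $\pi^\vee$.

Every lower unipotent matrix fixes $f_r$ for $r\gg0$, hence fixes $\delta$. Moreover $a(x)\delta=\alpha(x)|x|\delta$, and the centre acts on $\delta$ by $\omega$.

*The kernel.* Put $\Phi_r(x,y)=\psi(x)\mathbf 1_{p^{-r}\mathcal O}(x)\mathbf 1_{p^{-r}\mathcal O}(y)$. We claim that, for $r\gg0$ and all $g=\left(\begin{smallmatrix}*&b\\ *&d\end{smallmatrix}\right)\in\mathrm{GL}_2(F)$,
$$(g\delta,f_r')=\alpha(\det g)|\det g|\int_{F^\times}\nu(y)\,\Phi_r(by,dy)\,d^\times y.\tag{A.1.1}$$
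Both sides are locally constant in $g$, so we may assume $d\ne0$. Then $g$ is $n(b/d)$ times a lower triangular matrix with diagonal $(\det g/d,\,d)$. The left side is therefore
$$\alpha(\det g)|\det g|\,\nu(d)^{-1}\int_{p^{-r}\mathcal O}\nu(y)\,\psi(by/d)\,d^\times y.$$
After rescaling $y$ by $d$, this is the right side without the condition $by\in p^{-r}\mathcal O$. Once $r$ exceeds the conductor of $\nu$, each annulus violating that condition contributes a vanishing Gauss sum. This proves the claim.

*The value at $w_0$.* The functional $w_0\delta$ is invariant under upper unipotent matrices, and $f'$ is the average of $f_r'$ under $n(\mathcal O)$. So for $r\gg0$,
$$(w_0f_r,f')=(w_0\delta,f_r')=\int_{p^{-r}\mathcal O}\nu(y)\psi(y)\,d^\times y=\nu(-1)\,\gamma(\nu,\psi)^{-1}.\tag{A.1.2}$$
The last step is Tate's functional equation: the Fourier transform of $\psi\mathbf 1_{p^{-r}\mathcal O}$ has mass one and is concentrated near $-1$.

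The value (A.1.2) vanishes only if $\nu=|\cdot|$. This cannot happen: $\nu(p)/|p|$ is a $p$-adic unit times $p^{-\sum_{\sigma\mid v}(n_\sigma+1)}$.

*The integral over the torus.* By (2.3.1), $f_r$ is the average of $(1+\beta\theta)\delta=n(\beta)\delta$ over $\beta\in p^r\mathcal O$. By invariance of $dt$, we may replace $f_r$ by $\delta$ in the toric integral. Taking the second column is an isomorphism $E\to F^2$, under which $\mathcal O^2$ corresponds to $\mathcal O+\mathcal O\theta$. So (A.1.1) unfolds the integral to
$$\int_{p^{-r}(\mathcal O+\mathcal O\theta)}\mu(u)\,\psi_E(u/\mathrm j)\,d^\times u=\mu(-\mathrm j)\,\gamma(\mu,\psi_E)^{-1},$$
again by Tate's functional equation. The absolute convergence of this integral justifies both steps. Divide by (A.1.2) and use $\mu(-1)=\nu(-1)$. ∎

### A.2. Pairings at infinity

**Lemma A.2.1.** *Assume* (wt)*. The highest-weight components of $\xi$ and $\xi^\vee$ are nonzero. If they are $\zeta$ and $\zeta^\vee$, then*
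$$\binom ni\langle\xi,\xi^\vee\rangle=\mu^{\rm alg}(\mathrm j).$$

*Proof.* We may treat one embedding $\sigma$ at a time. The functional $\zeta^*=w_0^{-1}\zeta^\vee$ extracts the coefficient of $\zeta$ in $W$. Likewise $w_0\zeta$ extracts the coefficient of $\zeta^\vee$ in $W^\vee$.

Take $\zeta=e_1^n$, so that $w_0\zeta=(-e_2)^n$. The upper right entry of $t\in E_p^\times$ is $(t-t^c)/\mathrm j$, so
$$\langle t\,w_0\zeta,\zeta^*\rangle=(tt^c)^m\Big(\frac{t^c-t}{\mathrm j}\Big)^n.$$
Compare the coefficients of the character $\chi^{\rm alg}(t)^{-1}=t^i(t^c)^{n-i}(tt^c)^m$ on the two sides:
$$\frac{\langle w_0\zeta,\xi^\vee\rangle\langle\xi,\zeta^*\rangle}{\langle\xi,\xi^\vee\rangle}=\binom ni(-1)^i\,\mathrm j^{-n}.$$
This proves the nonvanishing. The formula follows because $\mu^{\rm alg}(t)=t^{n-i}(t^c)^i$, so that $\mu^{\rm alg}(\mathrm j)=(-1)^i\mathrm j^n$. ∎
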